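\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
{\endinnercustomtheorem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of White's conjecture for high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matroid, toric ideal, symmetric exchange, generating set, blow-up}

\begin{abstract}
White conjectured in $1980$ that symmetric exchanges of bases generate the toric ideal of a matroid. The conjecture was recently refuted, but by a theorem of Laso\'n it holds in all degrees above a threshold that depends only on the rank.

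We give a short proof of this theorem. It rests on the symmetric exchange property and Edmonds' covering theorem, and uses neither Ramsey theory nor induction on the rank. For rank $r$ it gives the threshold $2^{7r^4}$ in place of a tower of exponentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem description}

Let $M$ be a matroid of rank $r\geq 1$ on a finite set $E$, with rank function $\rk$ (see \cite{Ox92} for terminology). Fix a field $\K$, and let $S_M$ be the polynomial ring over $\K$ with one variable $y_B$ for each basis $B$. The \emph{toric ideal} $I_M$ is the kernel of the homomorphism
$$S_M\rightarrow\K[x_e:e\in E],\qquad y_B\mapsto\prod_{e\in B}x_e.$$
Call two sequences of bases \emph{compatible} if they have the same union as multisets. As a vector space, $I_M$ is spanned by the binomials $y_{B_1}\cdots y_{B_n}-y_{D_1}\cdots y_{D_n}$ of compatible sequences. By a \emph{binomial of $I_M$} we mean one of these.

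The \emph{symmetric exchange property} \cite{Br69} says that for bases $B,D$ and $e\in B\setminus D$ one can find $f\in D\setminus B$ such that $B-e+f$ and $D-f+e$ are bases. Replacing $B,D$ by such a pair is a \emph{symmetric exchange}. Let $J_M\subset I_M$ be the ideal generated by all the corresponding binomials $y_By_D-y_{B-e+f}y_{D-f+e}$. For monomials $u,v$ we write $u\sim v$ if a sequence of symmetric exchanges turns the multiset of bases of $u$ into that of $v$. This equivalence relation is preserved by multiplication, and $u\sim v$ implies $u-v\in J_M$.

\begin{conjecture}[White, \cite{Wh80}]\label{ConjectureWhite}
For every matroid $M$ the ideals $I_M$ and $J_M$ are equal.
\end{conjecture}

\subsection{State of the art}

The equality holds for graphic \cite{Bl08}, sparse paving \cite{Bo13} and strongly base orderable matroids \cite{LaMi14}, and in rank at most $3$ \cite{Ka10}. A recent preprint of Ercan \cite{Er26} adds regular and split matroids, among others. In general Conjecture \ref{ConjectureWhite} is false: Larson \cite{Lar26} found a binary matroid of rank $9$ for which the two ideals differ in degree $2$.

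The ideals can differ only in low degrees. Laso\'n and Micha{\l}ek \cite{LaMi14} showed that they agree from some degree on, with a threshold depending on $M$. Laso\'n \cite[Theorem 5.1]{La21} then proved that the threshold can be chosen to depend only on $r$. To our knowledge his is the only proof of this theorem. It has three ingredients:
\begin{enumerate}
\item the ideal $I_M$ is generated in a degree bounded in terms of $r$;
\item every binomial of $I_M$, multiplied by a high power of any one variable, lies in $J_M$;
\item among sufficiently many bases one can create, by symmetric exchanges, many that behave like copies of a single basis.
\end{enumerate}
In \cite{La21}, the first comes from a structure theorem on disjoint bases, proved by induction on the rank. Ercan \cite{Er26} has since obtained much better bounds for it. The second is imported from \cite{LaMi14}, where it takes a chain of five lemmas. The third combines another induction on the rank with a Ramsey-type theorem of Erd\H{o}s for hypergraphs \cite{Erd64}. The resulting threshold is a tower of exponentials whose height grows with $r$.

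\subsection{Our results}

We give a short proof of Laso\'n's theorem, in the following explicit form.

\begin{customtheorem}{\ref{TheoremMain}}
Let $M$ be a matroid of rank $r$. In every degree at least $c(r)=2^{7r^4}$ the homogeneous parts of $I_M$ and $J_M$ coincide.
\end{customtheorem}

The division into the three steps above is Laso\'n's. Our contribution is a short direct proof of each step. We use no result of \cite{La21}, \cite{LaMi14} or \cite{Er26}. Beyond basic matroid theory we need only the symmetric exchange property and Edmonds' covering theorem.

\subsection{Outline of the paper}

In Section \ref{SectionDegree} we prove $(1)$ by counting the flats spanned by subsets of $r$ fixed bases. In Section \ref{SectionPower} we prove $(2)$: a minimal counterexample is a chordless cycle in a bipartite graph, and such a cycle is resolved by one well-chosen exchange. In Section \ref{SectionBlowUp} we prove $(3)$ by an extremal choice followed by a union bound. The theorem is deduced in Section \ref{SectionMain}.

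\section{A degree bound}\label{SectionDegree}

We use the covering theorem in the following form. It is obtained from the usual one by replacing repeated elements with parallel copies.

\begin{theorem}[Edmonds, \cite{Ed65}]\label{TheoremEdmonds}
Let $W$ be a multiset of $tr$ elements of $E$. If every flat $F$ contains at most $t\cdot\rk(F)$ of them, counted with multiplicity, then $W$ is the multiset union of $t$ bases.
\end{theorem}

Any bound depending only on $r$ will do for our purpose, so we prove a crude one. The sharp Gr\"obner bounds of \cite{Er26} come from a finer study of deficiencies of flats. A count of the subsets of a basis is used for a related question in \cite[Section 2]{La21}.

\begin{lemma}\label{LemmaDegree}
The ideal $I_M$ is generated by binomials of degree at most $d=r+r^22^r$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_n$ and $D_1,\dots,D_n$ be compatible, with $n>d$. For a basis $B$ and a flat $F$ put $\delta(B,F)=\rk(F)-\lvert B\cap F\rvert$. This is an integer between $0$ and $r$, and it vanishes only if $F$ is spanned by a subset of $B$. We look for a small set $P$ of indices such that
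\begin{equation}\label{EqDeficiency}
\sum_{i\in P}\delta(B_i,F)\geq\delta(D_1,F)\quad\text{for every flat }F.
\end{equation}
The set of all indices has this property, as $\sum_i\delta(B_i,F)=\sum_i\delta(D_i,F)$.

Renumber the $B_i$ so that $D_1\subset B_1\cup\dots\cup B_r$, and start with $P=\{1,\dots,r\}$. If a flat $F$ violates \eqref{EqDeficiency}, then $\delta(B_i,F)=0$ for some $i\leq r$. There are at most $r2^r$ such flats, and each is repaired by adding at most $r$ indices to $P$. So \eqref{EqDeficiency} holds with $\lvert P\rvert\leq d$.

Let $W$ be the multiset union of the $B_i$ for $i\in P$, with one copy of $D_1$ removed. Then \eqref{EqDeficiency} is the hypothesis of Theorem \ref{TheoremEdmonds} for $t=\lvert P\rvert-1$. Hence a binomial of $I_M$ of degree $\lvert P\rvert$ rewrites $y_{B_1}\cdots y_{B_n}$ as $y_{D_1}v$ for some monomial $v$. Since $v-y_{D_2}\cdots y_{D_n}\in I_M$ has degree $n-1$, induction on $n$ finishes the proof.
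\end{proof}

\section{Powers of a single variable}\label{SectionPower}

The next lemma is a form of \cite[Claim 4]{LaMi14}, and the reduction to an alternating cycle follows that paper. What shortens the argument is to exclude chords first. Splitting a cycle along a chord is familiar from toric ideals of bipartite graphs, see \cite{OhHi99}.

\begin{lemma}\label{LemmaPower}
If $B_1,\dots,B_s$ and $D_1,\dots,D_s$ are compatible and $R$ is any basis, then
$$y_R^{rs}\,y_{B_1}\cdots y_{B_s}\sim y_R^{rs}\,y_{D_1}\cdots y_{D_s}.$$
\end{lemma}

\begin{proof}
Let $G$ be the bipartite graph that joins $f\in R$ to $e\in E\setminus R$ when $R-f+e$ is a basis, that is, when $f$ lies in the fundamental circuit of $e$ with respect to $R$. Put $z_{fe}=y_{R-f+e}$, and for a multiset $\Sigma$ of edges let $z^\Sigma$ be the product of the corresponding variables. Every basis $B\neq R$ satisfies
\begin{equation}\label{EqMatching}
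y_R^{\lvert B\setminus R\rvert-1}y_B\sim z^\Sigma\quad\text{for a perfect matching $\Sigma$ between $R\setminus B$ and $B\setminus R$.}
\end{equation}
This is clear if $\lvert B\setminus R\rvert=1$. Otherwise a symmetric exchange gives $y_Ry_B\sim z_{fe}y_{B-e+f}$ with $e\in B\setminus R$ and $f\in R\setminus B$, and we continue with $B-e+f$.

By \eqref{EqMatching} the two monomials of the lemma are equivalent to $y_R^pz^\Sigma$ and $y_R^qz^\Gamma$. In $\Sigma$, the degree of $e\notin R$ is the number of $B_i$ containing $e$, and the degree of $f\in R$ is the number of $B_i$ avoiding $f$. By compatibility $\Gamma$ has the same degrees, and hence $p=q$. It remains to show that $z^\Sigma\sim z^\Gamma$ for any two multisets of edges with the same degrees.

Take a counterexample with $\lvert\Sigma\rvert$ minimal. If two multisets with these degrees share an edge, their monomials are equivalent, by minimality applied to the remaining edges. So $\Sigma$ and $\Gamma$ are disjoint, and moreover
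\begin{equation}\label{EqBetween}
\text{no multiset with these degrees shares an edge with each of $\Sigma$ and $\Gamma$.}
\end{equation}
Following edges of $\Sigma$ and $\Gamma$ alternately we find a cycle $f_1e_1\dots f_ne_n$, where $n\geq 2$, $f_i\in R$, $f_ie_i\in\Sigma$ and $f_{i+1}e_i\in\Gamma$, with $f_{n+1}=f_1$. We have $\lvert\Sigma\rvert=n$, since otherwise replacing the edges $f_ie_i$ of $\Sigma$ by the edges $f_{i+1}e_i$ contradicts \eqref{EqBetween}. The cycle has no chord in $G$. Indeed, after a rotation a chord has the form $f_1e_j$ with $1<j<n$, and then the matching
$$\{f_1e_j\}\cup\{f_{i+1}e_i:i<j\}\cup\{f_ie_i:i>j\}$$
contradicts \eqref{EqBetween}. Thus the fundamental circuit of $e_i$ meets $\{f_1,\dots,f_n\}$ exactly in $f_i$ and $f_{i+1}$. Consider the $r$-element sets
$$B=(R\setminus\{f_2,\dots,f_n\})\cup\{e_2,\dots,e_n\},\qquad B'=B-e_n+e_1.$$
Both contain $f_1$. The fundamental circuits show that $B$ spans $f_n,\dots,f_2$ one after another, and that $B'$ spans $f_2,\dots,f_n$ one after another. So $B$ and $B'$ are bases. The matchings that \eqref{EqMatching} assigns to them are perfect matchings of induced paths, so they must be $\Sigma-f_1e_1$ and $\Gamma-f_1e_n$. Exchanging $e_n$ and $e_1$ now gives
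$$z^\Sigma\sim y_R^{n-2}\,y_B\,y_{R-f_1+e_1}\sim y_R^{n-2}\,y_{B'}\,y_{R-f_1+e_n}\sim z^\Gamma,$$
a contradiction.
\end{proof}

\section{Blow-ups of bases}\label{SectionBlowUp}

A monomial of high degree need not contain a repeated variable. The substitute, introduced in \cite[Section 4]{La21}, is the following. Let $R_1,\dots,R_k$ be pairwise disjoint bases that avoid a set $X\subset E$. They form a \emph{blow-up over $X$} if there is a map
$$\pi:X\cup R_1\cup\dots\cup R_k\rightarrow X\cup R_1$$
which fixes $X\cup R_1$ pointwise, sends each $R_t$ onto $R_1$, and has the property that every $r$-element set whose image is a basis is itself a basis.

\begin{lemma}\label{LemmaBlowUp}
For positive integers $k,l$ put $m=k(r+1)$, $L=2(l+mr)^r$ and $N=L^{r^2}$. Let $X\subset E$ have at most $l$ elements. Any $N$ pairwise disjoint bases avoiding $X$ can be turned by symmetric exchanges into $N$ bases of which $k$ form a blow-up over $X$.
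\end{lemma}

\begin{proof}
Write the bases as the rows of an $N\times r$ table. For a set $Q$ of rows let $\rho(Q)\leq r^2$ be the sum of the ranks of the $r$ columns of the subtable $Q$. Choose $Q$ maximizing $\lvert Q\rvert/L^{\rho(Q)}$. The whole table has ratio at least $1$, so $\lvert Q\rvert\geq L\geq 2m$. From now on the table is $Q$. A flat that does not contain a whole column contains at most $\lvert Q\rvert/L$ of its entries. Otherwise the rows of these entries, on which $\rho$ is smaller, would have a larger ratio.

Pick a sequence of $m$ distinct rows uniformly at random. Let $f$ be an entry of a picked row, and let $H$ consist of $r-1$ elements taken from $X$ and the other picked rows. Call $(f,H)$ \emph{bad} if $H$ spans $f$ but not the whole column of $f$. There are at most $mr(l+mr)^{r-1}\leq L/2$ ways to specify $(f,H)$ by positions. Once the other $m-1$ rows are fixed, $H$ is determined and the row of $f$ is uniform among more than $\lvert Q\rvert/2$ rows. So each pair is bad with probability less than $2/L$, and we can fix a choice with no bad pair. It has the following property.
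\begin{itemize}
\item[$(*)$] Let $Z$ be a basis contained in the union of $X$ and the picked rows, and let $e,f$ be entries of picked rows in the same column. If $e\in Z$ and $Z$ avoids the row of $f$, then $Z-e+f$ is a basis.
\end{itemize}
Indeed, $Z-e$ does not span $e$, so it does not span $f$.

Name the picked rows $A_{t,a}$ for $1\leq t\leq k$ and $0\leq a\leq r$. For $a\geq 1$ let $g_{t,a}$ be the $a$-th entry of $A_{t,a}$. For each $t$, and for $a=1,\dots,r$ in turn, swap the $a$-th entry of $A_{t,0}$ with $g_{t,a}$. At each swap, both bases involved avoid the original row of the element they receive. By $(*)$ all these swaps are symmetric exchanges. They turn $A_{t,0}$ into $R_t=\{g_{t,1},\dots,g_{t,r}\}$.

Let $\pi$ fix $X$ and send $g_{t,a}$ to $g_{1,a}$. Suppose $\lvert Z\rvert=r$ and $\pi(Z)$ is a basis. We pass from $\pi(Z)$ to $Z$ by replacing elements $g_{1,a}$ with elements $g_{t,a}$, one at a time. All $kr$ elements $g_{t,a}$ come from different rows, so $(*)$ applies at each step, and $Z$ is a basis.
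\end{proof}

\section{White's conjecture for high degrees}\label{SectionMain}

We now combine the three lemmas. The lifting of exchanges from one repeated basis to a blow-up is the idea of \cite[Observation 4.1]{La21}.

\begin{theorem}\label{TheoremMain}
Let $M$ be a matroid of rank $r$. In every degree at least $c(r)=2^{7r^4}$ the homogeneous parts of $I_M$ and $J_M$ coincide.
\end{theorem}

\begin{proof}
Take $d$ from Lemma \ref{LemmaDegree}, and $m,L,N$ from Lemma \ref{LemmaBlowUp} with $k=l=rd$. Then $l+mr\leq 3r^3d\leq 6r^52^r\leq 2^{5r}$, so $L\leq 2^{6r^2}$ and $d+N\leq 2N\leq c(r)$. By Lemma \ref{LemmaDegree} it is therefore enough to prove
$$u\,y_{B_1}\cdots y_{B_s}\sim u\,y_{D_1}\cdots y_{D_s}$$
for every monomial $u$ of degree $N$ and all compatible sequences of length $s\leq d$. Let $X=B_1\cup\dots\cup B_s$, so that $\lvert X\rvert\leq l$.

We may assume that the $N$ bases of $u$ are pairwise disjoint and avoid $X$. To arrange this, rewrite each of them using new parallel copies of its elements. When the copies are identified with the originals, a symmetric exchange in the enlarged matroid becomes a symmetric exchange in $M$ or a trivial step.

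By Lemma \ref{LemmaBlowUp} the monomial $u$ is equivalent to a multiple of $y_{R_1}\cdots y_{R_k}$, where $R_1,\dots,R_k$ form a blow-up over $X$ with a map $\pi$. Lemma \ref{LemmaPower}, applied to the restriction of $M$ to $X\cup R_1$, gives a sequence of symmetric exchanges from $y_{R_1}^ky_{B_1}\cdots y_{B_s}$ to $y_{R_1}^ky_{D_1}\cdots y_{D_s}$. Imitate it starting from $R_1,\dots,R_k,B_1,\dots,B_s$: whenever two elements are swapped between $\pi(Z)$ and $\pi(Z')$, swap their preimages between $Z$ and $Z'$. Every set that arises has $r$ elements and its image is a basis, so it is a basis. We obtain
$$y_{R_1}\cdots y_{R_k}\,y_{B_1}\cdots y_{B_s}\sim y_{R'_1}\cdots y_{R'_k}\,y_{D_1}\cdots y_{D_s},$$
where $\pi(R'_t)=R_1$ for all $t$. By compatibility the $R'_t$ partition $R_1\cup\dots\cup R_k$.

Swapping two elements with the same image between two of the $R'_t$ is again a symmetric exchange. Such swaps generate all permutations of each fibre of $\pi$ over $R_1$. Hence $y_{R'_1}\cdots y_{R'_k}\sim y_{R_1}\cdots y_{R_k}$, which completes the proof.
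\end{proof}

\begin{remark}
The proof works with any bound $d$ on the degrees of generators of $I_M$. The bound $d=\max(2,r)$ of \cite[Theorem 10.4]{Er26} lowers the threshold to $2^{O(r^3\log r)}$. We do not know whether a threshold polynomial in $r$ exists.
\end{remark}

\end{document}
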